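\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\Sp}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\po}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\title{Optimal rates in a kinetic model of oriented particles,\\ from the phase transition down to zero noise}
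\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Doi equation with dipolar potential on the unit sphere of $\mathbb R^n$. Frouvelle and Liu proved that its solutions converge to a non-isotropic equilibrium when the noise $\sigma$ is less than $\frac1n$ and the initial momentum is not zero.

We identify the optimal rate $\lambda$ of this convergence. It lies between $2(n-1)(\frac1n-\sigma)$ and $2n(\frac1n-\sigma)$ in the whole supercritical range, and tends to $\min(2,n-1)$ as $\sigma\to0$.

We prove a global estimate with this rate for every initial probability measure with non-zero momentum. Its dependence on the momentum is optimal, and its constant stays bounded at the phase transition. For $C^2$ initial data, the same rate holds in a weak norm with a constant independent of $\sigma\in[0,\frac1n)$, up to a factor $1+t$ in dimension $3$ which cannot be removed.
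\end{abstract}

\section{Introduction}

A large population of unit vectors, each attracted by the mean of the others and shaken by an independent noise, orders itself when the noise is weak enough. This mechanism is shared by models of flocking, of polar rods and of coupled oscillators. We ask how long the ordering takes, and how this time depends on the noise and on the initial state.

Let $\Sp$ be the unit sphere of $\mathbb R^n$, $n\geqslant2$, with its uniform probability measure. In the mean-field limit, the law $f$ of the orientations solves
\begin{equation}\label{doi}
\partial_tf=\sigma\Delta f-\nabla\cdot\big(f\,(\Id-\omega\otimes\omega)J[f]\big),\qquad J[f]=\int_\Sp\omega f\dd\omega .
\end{equation}
This is the Doi equation with dipolar potential and, for $n=2$, the noisy Kuramoto model. The uniform distribution is an equilibrium, whose first mode grows at the rate
\[
\mu=(n-1)\big(\tfrac1n-\sigma\big).
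\]
When $\mu>0$, the other equilibria are the Fisher--von Mises distributions $M_{\kappa\Omega}\propto e^{\kappa\,\omega\cdot\Omega}$, where $\Omega\in\Sp$ and $\kappa$ is determined by $\sigma$.

The main theorem of Frouvelle and Liu \cite[Theorem 4]{FL} describes every solution with $J[f_0]\neq0$. It tends to $1$ exponentially if $\mu<0$, and at least like $t^{-1/2}$ if $\mu=0$. If $\mu>0$, it tends to some $M_{\kappa\Omega}$ with any rate less than $r_\infty=\beta\Lambda_\kappa$. Here $\beta$ is explicit, and $\Lambda_\kappa$ is the Poincaré constant of $M_{\kappa\Omega}$, which is bounded below there by $(n-1)e^{-2\kappa}$. For $\mu\geqslant0$ these estimates only start at an unspecified time depending on $f_0$. The behavior of the rate as $\sigma\to0$, and its link with the noiseless dynamics, are left open in the conclusion of \cite{FL}.

Degond, Frouvelle and Liu computed $\Lambda_\kappa$ numerically \cite{DFL1} and extended the stability analysis to other alignment laws \cite{DFL2}. Functional inequalities for $M_{\kappa\Omega}$ are also studied in \cite{ZQM}, and rates for related equations in \cite{MoRe,Surin}. On the circle, Bertini, Giacomin and Pakdaman \cite{BGP} proved that the linearized operator has a spectral gap. Giacomin, Pakdaman and Pellegrin \cite{GPP} then described the global attractor, and Delarue and Tse \cite{DT} obtained estimates which are uniform when $|J[f_0]|$ is bounded below. The lower bound of \cite{BGP} on the gap is exponentially small at low noise, although numerical evidence suggests that the gap does not close. This discrepancy was recently recalled as an open question by Mun and Rosenzweig \cite[Section 1.6]{MR}.

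Without noise, convergence to a Dirac mass is proved in \cite{FL2}, and exponential rates in \cite{MP,CLPR}. Chen, Lin and Parmaksiz \cite{CLP} recently showed, for $f_0\in L^p$, that $1-|J[f]|$ decays with any rate less than $\min(2,(n-1)(1-\frac1p))$.

Our purpose is to replace the asymptotic rates of \cite{FL} by global and optimal ones, and to follow them all the way to $\sigma=0$. The results are gathered in Theorem \ref{main}.

In Section \ref{general} we study the spectral gap $\lambda$ at the non-isotropic equilibria. We prove that it is larger than $r_\infty$, that $2\mu<\lambda<\frac{2n}{n-1}\mu$, and that $\lambda\to\min(2,n-1)$ as $\sigma\to0$. On the circle, with the coupling $K=\frac1{2\sigma}$ and the time scale of \cite{BGP}, the gap therefore lies between $K-1$ and $K-\frac12$ for every $K>1$.

In Section \ref{free} we use the free energy to show that trajectories have bounded length. It follows that $|J[f]|$ obeys a logistic law at all times, up to a constant factor independent of $f_0$.

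In Section \ref{conv} we deduce that the distance to equilibrium is at most $C|J[f_0]|^{-\lambda/\mu}e^{-\lambda t}$, and that both exponents are optimal. We also find the exact leading term in the critical case. Finally we prove an estimate with rate $\lambda$ whose constant does not depend on the noise.

\section{General results}\label{general}

\subsection{Preliminaries}

Let $\sigma>0$ and let $f_0$ be a probability measure. By \cite[Theorem 1]{FL}, equation \eqref{doi} has a unique global solution, which is smooth and positive for $t>0$. It satisfies $\frac{\mathrm d}{\mathrm dt}\cF=-\cD$, where
\[
\cF=\sigma\int f\ln f-\tfrac12|J[f]|^2,\qquad \cD=\int f\,\big|\nabla(\sigma\ln f-\omega\cdot J[f])\big|^2 .
\]
If $J[f_0]=0$, then \eqref{doi} is the heat equation. We always assume $R_0=|J[f_0]|>0$. Then $J[f]$ never vanishes \cite[Proposition 4.1]{FL}, and we write $J[f]=R\,\Omega$ with $\Omega\in\Sp$. With $x=\omega\cdot\Omega$ and $\omega_\perp=\omega-x\Omega$, the equation gives
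\begin{equation}\label{ode}
\dot R=R\Big(\int(1-x^2)f-(n-1)\sigma\Big),\qquad \dot\Omega=-\int x\,\omega_\perp f .
\end{equation}

Let $w_d=(1-x^2)^{(d-3)/2}$, and let $c_d(s)$ be the mean of $x$ for the weight $e^{sx}w_d$ on $[-1,1]$. It is the ratio of Bessel functions $I_{d/2}(s)/I_{d/2-1}(s)$. For this weight the mean of $1-x^2$ is $(d-1)c_d/s$, and
\begin{equation}\label{bessel}
c_d'=1-c_d^2-\frac{d-1}{s}c_d,\qquad c_d\,c_{d+2}=1-\frac dsc_d,\qquad c_d=\frac sd-\frac{s^3}{d^2(d+2)}+O(s^5).
\end{equation}
The function $c_n(s)/s$ has a negative derivative for $s>0$ \cite[Lemma 2]{FL}. For $\sigma<\frac1n$, the concentration $\kappa$ is the positive root of $c_n(\kappa)=\sigma\kappa$. We set
\[
c=c_n(\kappa),\qquad \beta=c^2+n\sigma-1=c\,\big(c-c_{n+2}(\kappa)\big)>0,\qquad M=M_{\kappa\Omega}.
\]
The symbols $\langle\cdot\rangle$, $\Var$ and $\Cov$ refer to $M$. We have $\Var(x)=\sigma-\beta$, and each coordinate of $\omega_\perp$ has variance $\sigma$.

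\subsection{The spectral gap}

Let $\sigma<\frac1n$. Write $f=M(1+h)$ and $v=\sigma h-\omega\cdot\langle h\omega\rangle$. Then $\langle v\omega_\perp\rangle=0$, and
\begin{equation}\label{hessian}
\sigma\langle h^2\rangle-|\langle h\omega\rangle|^2=\frac{\cQ(v)}\sigma,\qquad\text{where}\quad \cQ(v)=\Var(v)+\frac{\Cov(v,x)^2}{\beta}.
\end{equation}
The left-hand side is the second variation of $\cF$, and the linearized equation is $M\partial_th=\nabla\cdot(M\nabla v)$. Its first non-zero eigenvalue is therefore $-\lambda$, with
\begin{equation}\label{deflambda}
\lambda=\lambda(\sigma)=\inf\Big\{\frac{\sigma\langle|\nabla v|^2\rangle}{\cQ(v)}\ :\ v\text{ non-constant},\ \langle v\omega_\perp\rangle=0\Big\}.
\end{equation}

\begin{thm}\label{gap} Spectral gap.

Let $0<\sigma<\frac1n$. The minimizer in \eqref{deflambda} is unique up to affine changes. It is a function $\psi(x)$, and we can choose it with $\psi'>0$ on $[-1,1]$. We have $\lambda>\beta\Lambda_\kappa$ and
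\[
2(n-1)\big(\tfrac1n-\sigma\big)<\lambda<2n\big(\tfrac1n-\sigma\big).
\]
If $n=2$, we also have $\lambda<1-\sigma$. Moreover $\lambda\sim2\mu$ as $\sigma\to\frac1n$, and $\lambda=\min(2,n-1)+O(\sigma)$ as $\sigma\to0$.
\end{thm}

We separate variables, as in the appendix of \cite{DFL1}. The operator
\[
L_d=-(1-x^2)\partial_x^2+\big((d-1)x-\kappa(1-x^2)\big)\partial_x
\]
is self-adjoint for the probability measure proportional to $e^{\kappa x}w_d$, whose mean we denote by $\langle\cdot\rangle_d$. It is the restriction to functions of $x$ of a diffusion operator on the unit sphere of $\mathbb R^d$. Let $E_d(b)$ be the lowest eigenvalue of $L_d+b\kappa x$. Differentiation gives
\begin{equation}\label{intertwine}
(L_dp)'=(L_{d+2}+d-1+2\kappa x)\,p'.
\end{equation}
Hence the first non-zero eigenvalue of $L_d$ is $d-1+E_{d+2}(2)$. If $Y$ is a harmonic polynomial of degree $m$ in $\omega_\perp$, then
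\begin{equation}\label{sector}
-M^{-1}\nabla\cdot\big(M\nabla(p(x)Y)\big)=Y\,\big(L_{n+2m}+m(m+n-2)+m\kappa x\big)p .
\end{equation}
The following lemma is proved in Appendix \ref{appground}.

\begin{lemma}\label{ground} Ground state energies.
Let $a,b>0$ with $a+b=d-1$.
\begin{enumerate}
\item The function $E_d$ is concave, and $E_d(a)=E_d(b)$.
\item We have $E_d(b)\geqslant E$, where $E$ is the positive root of $\ \dfrac{E^2}{\min(a,b)^2}+\dfrac{d(d-1)}{ab}E=\kappa^2$.
\item If $n\geqslant3$, then $2n+E_{n+4}(2)\geqslant2\kappa$.
\end{enumerate}
\end{lemma}

By the first part, $E_{n+2}(1)=E_{n+2}(n)\leqslant E_{n+2}(2)$. For $m\geqslant1$ the lowest eigenvalue in \eqref{sector} increases with $m$, because the angular part of $|\nabla v|^2$ does. So $\Lambda_\kappa=n-1+E_{n+2}(1)$. The second part and the test function $1$ then give
\begin{equation}\label{poincare}
n-1+\sqrt{\kappa^2+b_n^2}-b_n\leqslant\Lambda_\kappa\leqslant n-1+\kappa c_{n+2}(\kappa)=\frac1\sigma-1,\qquad b_n=\frac{(n+1)(n+2)}{2n}.
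\end{equation}
In particular $\Lambda_\kappa=\kappa+O(1)$. Also $r_\infty<1-\sigma$, so that for $n\geqslant3$ and small noise $r_\infty$ is at most about half of the true rate.

\begin{proof}[Proof of Theorem \ref{gap}]
The forms in \eqref{deflambda} split according to the degree $m$ in \eqref{sector}. The covariance only involves $m=0$, and the constraint only involves $m=1$.

\emph{Functions of $x$.} The Euler--Lagrange equation for a critical value $z$ is
\[
\sigma L_n\psi=z\big(\psi-\langle\psi\rangle+\beta^{-1}\Cov(\psi,x)(x-c)\big).
\]
It is equivalent to
\begin{equation}\label{eigen}
\sigma L_n\psi=z(\psi-\langle\psi\rangle)+\langle(1-x^2)\psi'\rangle\,(x-c).
\end{equation}
Indeed, testing either equation against $x$ gives $z\Cov(\psi,x)=\beta\langle(1-x^2)\psi'\rangle$. Set $q=\psi'$, so that $\langle(1-x^2)\psi'\rangle=(n-1)\sigma\langle q\rangle_{n+2}$. By \eqref{intertwine}, equation \eqref{eigen} becomes $\sigma\cB q=zq$, where
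\[
\cB q=\cB_0q-(n-1)\langle q\rangle_{n+2},\qquad \cB_0=L_{n+2}+n-1+2\kappa x .
\]
Let $\ell$ be the lowest eigenvalue of $\cB$. We test $\cB$ on the positive ground state of $\cB_0$, and on the function $1$, which is not an eigenfunction. This gives
\begin{equation}\label{upper}
\ell<n-1+E_{n+2}(2),\qquad \ell<2\kappa c_{n+2}(\kappa).
\end{equation}
By the first inequality, every eigenfunction for $\ell$ is a multiple of
\[
q=(\cB_0-\ell)^{-1}1=\int_0^\infty e^{\ell t}e^{-t\cB_0}1\dd t .
\]
The function $e^{-t\cB_0}1$ is positive. By \eqref{intertwine}, its derivative in $x$ solves a parabolic equation with zero initial value and with the negative source $-2\kappa e^{-t\cB_0}1$. So $q$ is positive and strictly decreasing.

\emph{The other degrees.} We show that they give quotients larger than $\sigma\ell$. If $n=2$, only $m=1$ occurs, and the quotient is at least $\sigma(1+E_4(1))=\sigma(1+E_4(2))>\sigma\ell$. Let $n\geqslant3$. For $m\geqslant2$ the quotient is at least $\sigma(2n+E_{n+4}(2))\geqslant2\sigma\kappa>\sigma\ell$. For $m=1$ the constraint reads $\langle p\rangle_{n+2}=0$. If $\langle p^2\rangle_{n+2}=1$, then
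\begin{align*}
\langle p\,(L_{n+2}+n-1+\kappa x)p\rangle_{n+2}&=\tfrac12\langle p\,(L_{n+2}+n-1)p\rangle_{n+2}+\tfrac12\langle p\,\cB p\rangle_{n+2}\\
&\geqslant\tfrac12\big(2n+E_{n+4}(2)\big)+\tfrac12\ell>\ell .
\end{align*}
Thus $\lambda=\sigma\ell$, and the claims on the minimizer follow.

\emph{Bounds.} Since $\sigma\kappa c_{n+2}(\kappa)=1-n\sigma$, the upper bounds come from \eqref{upper}. For $n=2$ we also use $E_4(2)=E_4(1)\leqslant\kappa c_4(\kappa)$. As $\psi$ is not affine, the Cauchy--Schwarz inequality gives $\cQ(\psi)<\frac\sigma\beta\Var(\psi)$. Therefore
\begin{equation}\label{lower}
\lambda>\beta\big(n-1+E_{n+2}(2)\big)\geqslant\beta\Lambda_\kappa .
\end{equation}
The inequality $\lambda>2\mu$ is proved in Appendix \ref{applower}.

As $\kappa\to0$, the test function $1-\kappa x/n$ gives $\ell\leqslant\frac{2(n-1)}{n(n+2)}\kappa^2(1+o(1))\sim2\mu/\sigma$. As $\sigma\to0$, the case $n=2$ follows from $1-2\sigma<\lambda<1-\sigma$. For $n\geqslant3$ we have $\cB\geqslant L_{n+2}+2\kappa x$, so $\ell\geqslant E_{n+2}(2)\geqslant2\kappa-C$ by Lemma \ref{ground}. We conclude with $\sigma\kappa=c\geqslant c^2>1-n\sigma$.
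\end{proof}

\section{Using the free energy}\label{free}

In this section and in Sections \ref{sub} and \ref{super}, $\sigma$ belongs to a compact interval $I\subset(0,\infty)$. The constants $C$, and those hidden in $\lesssim$ and $\asymp$, depend only on $n$, on $I$ and on the Sobolev index $p\geqslant0$. They depend neither on $f_0$ nor on the distance from $\sigma$ to $\frac1n$. By \eqref{bessel}, we have $\mu\asymp\beta\asymp\kappa^2\asymp c^2$ when $\sigma<\frac1n$.

Since $R\leqslant1$, the function $f$ solves a linear parabolic equation whose coefficients are bounded in every $C^k(\Sp)$. Parabolic regularity and the Harnack inequality give
\begin{equation}\label{apriori}
f(t)\asymp1,\qquad\|f(t)\|_{H^p}\lesssim1\qquad\text{for }t\geqslant1.
\end{equation}
In particular $R$ stays in a fixed compact subset of $[0,1)$ for $t\geqslant1$.

\subsection{Length of the trajectories}

We compare $f$ with the Fisher--von Mises distribution which has the same momentum. Let $s=c_n^{-1}(R)$ and $w=f-M_{s\Omega}$. Let $\cH(\cdot|\cdot)$ denote the relative entropy. Then
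\begin{equation}\label{split}
\cF=\sigma\cH(f|M_{s\Omega})+\Phi(R),\qquad \Phi(R)=\cF(M_{s\Omega}),\qquad\Phi'(R)=\sigma s-R .
\end{equation}
The ratio $R/s$ is a smooth function of $R^2\in[0,1)$ with negative derivative. So we can write
\begin{equation}\label{landau}
(n-1)\Big(\frac Rs-\sigma\Big)=\mu-\gamma(R)R^2,\qquad\text{with }\gamma\text{ continuous and positive},\quad\gamma(0)=\frac{n-1}{n+2}.
\end{equation}
For the same reason $\Phi'(R)\asymp R(R^2-c^2)$ if $\mu>0$, and $\Phi'(R)\asymp R(R^2+|\mu|)$ if $\mu\leqslant0$. The minimum $\cF_*$ of $\cF$ is $\Phi(c)\asymp-c^4$ in the first case, and $0$ in the second.

The next statement is an inequality of \L ojasiewicz type, which is uniform through the bifurcation.

\begin{prop}\label{length} Dissipation and length.

For $t\geqslant1$ we have $\cH(f|M_{s\Omega})\asymp\|w\|_{L^2}^2$ and
\begin{equation}\label{loja}
\cD\gtrsim\|w\|_{L^2}^2+\Phi'(R)^2\gtrsim\operatorname{dist}\big(\cF,\{0,\cF_*\}\big)^{3/2}.
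\end{equation}
Consequently $\int_1^\infty\|w\|_{L^2}\dd t\lesssim\int_1^\infty\sqrt\cD\dd t\lesssim1$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{apriori}. Let $N=M_{R\Omega/\sigma}$ and $v=f/N-1$. By \eqref{apriori} and the Poincaré inequality,
\[
\cD=\sigma^2\int\frac{N^2}f|\nabla v|^2\gtrsim\int v^2N\geqslant\cH(f|N)=\cH(f|M_{s\Omega})+\cH(M_{s\Omega}|N).
\]
The last equality holds because $\ln(M_{s\Omega}/N)$ is affine in $\omega$ and $J[w]=0$. Since $\cH(M_{s\Omega}|N)\gtrsim(s-R/\sigma)^2$, the first inequality in \eqref{loja} follows.

By \eqref{split}, the second one reduces to $\Phi'(R)^2\gtrsim\operatorname{dist}(\Phi(R),\{0,\cF_*\})^{3/2}$. There are three cases.
\begin{itemize}
\item If $\mu\leqslant0$, then $\Phi\asymp R^2(R^2+|\mu|)$ and $\Phi'^2\asymp R^2(R^2+|\mu|)^2$.
\item If $\mu>0$ and $R\leqslant c/2$, then $|\Phi|\asymp R^2c^2$ and $\Phi'^2\asymp R^2c^4$.
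\item If $\mu>0$ and $R\geqslant c/2$, then $\Phi-\cF_*\asymp(R^2-c^2)^2$ and $\Phi'^2\asymp R^2(R^2-c^2)^2$, with $|R^2-c^2|\leqslant3R^2$.
\end{itemize}
The claim holds in each case. Finally $\int\sqrt\cD\dd t\lesssim\int_{\cF_*}^{\cF(f(1))}\operatorname{dist}(y,\{0,\cF_*\})^{-3/4}\dd y\lesssim1$.
\end{proof}

\subsection{The order parameter}

We introduce the solution of the logistic equation $\dot\rho=\mu\rho-\frac12\rho^3$ with $\rho(0)=R_0$:
\begin{equation}\label{rho}
\rho(t)=\Big(R_0^{-2}e^{-2\mu t}+\int_0^te^{-2\mu\tau}\dd\tau\Big)^{-1/2}.
\end{equation}

\begin{prop}\label{logistic} Logistic law.

We have $R(t)\asymp\rho(t)$ for all $t\geqslant0$, and $\Omega(t)$ converges to some $\Omega_\infty\in\Sp$. If $\sigma=\frac1n$, then $tR(t)^2\to\frac{n+2}{2(n-1)}$.
\end{prop}

\begin{proof}
By \eqref{ode}, $R\asymp R_0\asymp\rho$ on $[0,1]$. For $t\geqslant1$, equations \eqref{ode} and \eqref{landau} give
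\begin{equation}\label{linearode}
\frac{\mathrm d}{\mathrm dt}R^{-2}=2\Big(\int x^2w-\mu\Big)R^{-2}+2\gamma(R),\qquad\dot\Omega=-\int x\,\omega_\perp w .
\end{equation}
We solve the first equation as a linear equation for $R^{-2}$. The coefficient $\int x^2w$ is bounded in $L^1(1,\infty)$ by Proposition \ref{length}, and $\gamma(R)\asymp1$. This gives $R\asymp\rho$. If $\mu=0$, then $R\to0$, and the same formula gives $R^{-2}\sim2\gamma(0)t$. The second equation shows that $\dot\Omega$ is integrable.
\end{proof}

\subsection{A sharp dissipation inequality}

Let $\sigma<\frac1n$ and $\cE=\cF-\cF_*$. We write the free energy relative to $M_{J[f]/\sigma}$, as is done for a related model in \cite{Surin}. We need to keep track of the size of the error near the threshold.

\begin{prop}\label{sharp}
Let $f$ be a smooth positive probability density with $J[f]=R\Omega$, and let $\eta=\|f-M_{\kappa\Omega}\|_\infty$. Then $\cD\geqslant2\lambda\,(1-C\eta/c)\,\cE$.
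\end{prop}

\begin{proof}
We may assume that $\eta/c$ is small. Since $|R-c|\leqslant\eta$, the ratios $f/M$ and $N/M$ are $1+O(\eta)$, where $N=M_{R\Omega/\sigma}$. Let $v=f/N-1$, and let $\|\cdot\|$ be the norm of $L^2(M)$. We have
\[
\cE=\sigma\cH(f|N)+G(R)-G(c),\qquad G(r)=\frac{r^2}2-\sigma\ln\int e^{rx/\sigma}.
\]
The function $G$ is even, with $G'(c)=0$ and $G''(c)=\beta/\sigma\asymp c^2$. So $|G'''|\lesssim c$ on $[0,2c]$, and $G''=\frac\beta\sigma(1+O(\eta/c))$ between $c$ and $R$. Therefore
\[
2\cE\leqslant(1+C\eta/c)\,\sigma\big(\|v\|^2+G'(R)^2/\beta\big).
\]
Next, $\int vN=0$ and $\int v\omega N=G'(R)\Omega$. Hence $\langle v\rangle$ and $\langle v\omega\rangle-G'(R)\Omega$ are $O(\eta\|v\|)$. The function $\tilde v=v-\sigma^{-1}\langle v\omega_\perp\rangle\cdot\omega_\perp$ is admissible in \eqref{deflambda}. Using $\|v\|\lesssim\|\nabla v\|$ and $\sqrt\beta\asymp c$, we get
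\[
\|\nabla\tilde v\|\leqslant(1+C\eta)\|\nabla v\|,\qquad\cQ(\tilde v)\geqslant(1-C\eta/c)\big(\|v\|^2+G'(R)^2/\beta\big).
\]
We conclude with $\cD\geqslant(1-C\eta)\sigma^2\|\nabla v\|^2\geqslant(1-C\eta)\sigma\lambda\cQ(\tilde v)$.
\end{proof}

\section{Convergence to equilibrium}\label{conv}

\subsection{The subcritical and critical cases $\sigma\geqslant\frac1n$}\label{sub}

The first estimate below holds for either sign of $\mu$, and we will also use it in the supercritical case.

\begin{prop}\label{uniformstate}
For $t\geqslant1$ we have $\|f(t)-1\|_{H^p}\lesssim\rho(t)+e^{-2n\sigma t}$. If $\sigma=\frac1n$, then $\sqrt t\,(f(t)-1)$ converges in $H^p$ to $n\sqrt{\frac{n+2}{2(n-1)}}\;\omega\cdot\Omega_\infty$.
\end{prop}

\begin{proof}
The function $h=f-1-nJ[f]\cdot\omega$ only contains spherical harmonics of degree at least $2$, on which $-\Delta\geqslant2n$. Duhamel's formula gives
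\[
\|h(t)\|_{H^p}\lesssim e^{-2n\sigma t}+\int_1^te^{-2n\sigma(t-\tau)}R(\tau)\,\|f(\tau)-1\|_{H^{p+1}}\dd\tau .
\]
By \eqref{ode}, $R(\tau)\leqslant R(t)e^{(n-1)\sigma(t-\tau)}$. With \eqref{apriori}, the integral is $O(R(t))$, which proves the first claim. If $\mu=0$, then $\rho(t)\leqslant t^{-1/2}$. Inserting the first claim in the integral gives $\|h(t)\|_{H^p}\lesssim1/t$, and we conclude with Proposition \ref{logistic}.
\end{proof}

\subsection{The supercritical case $\sigma<\frac1n$}\label{super}

\begin{prop}\label{global} Global estimate.

For all $t\geqslant1$,
\[
\|f(t)-M_{\kappa\Omega_\infty}\|_{H^p}\lesssim\big(c+t^{-1/2}\big)\Big(1+\frac c{R_0}\Big)^{\lambda/\mu}e^{-\lambda t}.
\]
\end{prop}

\begin{proof}
Let $T=1+\mu^{-1}(1+\ln(1+c/R_0))$. Since $\lambda/\mu\leqslant4$, we have $e^{\lambda T}\asymp(1+c/R_0)^{\lambda/\mu}$. For $t\leqslant T+1$ the estimate follows from Proposition \ref{uniformstate}, because $\rho(t)\lesssim c+t^{-1/2}$ and $\|M-1\|_{H^p}\lesssim c$.

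Let $t\geqslant T$. Then $R\gtrsim c$ by Proposition \ref{logistic}. Since $\cE\asymp\|w\|_{L^2}^2+(R^2-c^2)^2$, inequality \eqref{loja} gives $\cD\gtrsim c^2\cE$. It also gives $\dot\cF\leqslant-\cF^{3/2}/C$ as long as $\cF>0$. So $\cF(f(T))\leqslant C(T-1)^{-2}\leqslant Cc^4$, and we get
\[
\cE(t)\lesssim c^4e^{-\mu(t-T)/C}.
\]
By \eqref{linearode} and $\cD\gtrsim c^2\cE$,
\[
|\Omega(t)-\Omega_\infty|\lesssim\int_t^\infty\sqrt\cD\lesssim\frac{\sqrt{\cE(t)}}c,\qquad\|f-M_{\kappa\Omega(t)}\|_{L^2}\lesssim\|w\|_{L^2}+|R-c|\lesssim\frac{\sqrt{\cE(t)}}c .
\]
The difference $g=f-M_{\kappa\Omega_\infty}$ solves a linear parabolic equation with smooth bounded coefficients and a smooth source of size $|J[g]|$. So $\|g(t+1)\|_{H^p}\lesssim\|g(t)\|_{L^2}$, and therefore
\begin{equation}\label{dist}
\|f(t+1)-M_{\kappa\Omega_\infty}\|_{H^p}\lesssim\frac{\sqrt{\cE(t)}}c .
\end{equation}
Taking $p$ large, we see that the quantity $\eta$ of Proposition \ref{sharp} satisfies $\eta(t)/c\lesssim e^{-\mu(t-T)/C}$ for $t\geqslant T+1$. Hence $\lambda\int_{T+1}^\infty\eta/c\lesssim\lambda/\mu\lesssim1$. Proposition \ref{sharp} and Grönwall's lemma now give $\cE(t)\lesssim c^4e^{-2\lambda(t-T)}$. We conclude with \eqref{dist}.
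\end{proof}

\begin{prop}\label{optimal} Optimality.

Fix $\sigma<\frac1n$. There is $C_\sigma>0$ such that, for every $s\in(0,\frac\kappa2]$, the solution starting from $M_{s\Omega}$ satisfies
\[
\liminf_{t\to\infty}e^{\lambda t}\big(c-R(t)\big)\geqslant C_\sigma^{-1}R_0^{-\lambda/\mu}.
\]
\end{prop}

\begin{proof}
Constants may depend on $\sigma$ in this proof. The solution is a function of $t$ and $x$. Let $\varphi(x)$ be smooth and nondecreasing. Let $\varphi_\tau$ solve $\partial_\tau\varphi_\tau+\sigma\Delta\varphi_\tau+R(\tau)(1-x^2)\varphi_\tau'=0$ for $\tau\leqslant t$, with $\varphi_t=\varphi$. The maximum principle gives $\varphi_\tau'\geqslant0$, and we have
\[
\int\varphi\,(M-f(t))=\int\varphi_0\,(M-M_{s\Omega})+\int_0^t(c-R(\tau))\langle(1-x^2)\varphi_\tau'\rangle\dd\tau .
\]
The first term on the right is nonnegative, because $M/M_{s\Omega}$ increases with $x$. For $\varphi=x$ this is a Volterra equation for $c-R$ with nonnegative data and kernel, so $c-R\geqslant0$. Thus $\int\varphi(M-f)\geqslant0$ for every nondecreasing $\varphi$.

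Let $\alpha=\int\psi(M-f)$, with $\psi$ from Theorem \ref{gap}. For any smooth $\varphi(x)$, the functions $C_\varphi\psi\pm\varphi$ are increasing if $C_\varphi$ is large. So $|\int\varphi(M-f)|\leqslant C_\varphi\alpha$. In the same way $\alpha\asymp c-R$. By \eqref{eigen},
\[
\dot\alpha=-\lambda\alpha+(c-R)\int(1-x^2)\psi'\,(f-M)\geqslant-\lambda\alpha-C\alpha^2 .
\]
Let $t_*$ be the first time at which $R=c_n(\kappa/2)$. Since $R(t)\lesssim R_0e^{\mu t}$, we have $e^{\mu t_*}\gtrsim R_0^{-1}$. Proposition \ref{global} then gives $\int_{t_*}^\infty\alpha\lesssim1$. Hence $\alpha(t)\gtrsim e^{-\lambda(t-t_*)}\gtrsim R_0^{-\lambda/\mu}e^{-\lambda t}$ for $t\geqslant t_*$.
\end{proof}

\subsection{The limit of small noise}\label{small}

Constants no longer depend on $\sigma$. As $M$ tends to a Dirac mass, we use the weak norms $|g|_l=\sup\{\int\varphi g:\|\varphi\|_{C^l}\leqslant1\}$. We set
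\[
\lambda_0=\min(2,n-1),\qquad m=2\ \text{ if }n=3,\qquad m=1\ \text{ otherwise}.
\]
For $\sigma=0$ we let $\lambda=\lambda_0$ and $M_{\kappa\Omega}=\delta_\Omega$.

\begin{prop}\label{uniform} Uniformity in the noise.

For every $K$ there is $C=C(n,K)$ with the following property. If $0\leqslant\sigma<\frac1n$ and $\|f_0\|_{C^2}\leqslant K$, then there is $\Omega_\infty\in\Sp$ such that, for all $t\geqslant0$,
\[
|f(t)-M_{\kappa\Omega_\infty}|_3\leqslant C R_0^{-C}(1+t)^{m-1}e^{-\lambda t}.
\]
\end{prop}

The proof uses the conformal structure of the noiseless model, for which we refer to \cite{LMS}. It also uses norms which measure regularity near the repelling pole and are weak near the attracting one. This idea, and the way we perturb the spectrum, come from the theory of transfer operators \cite{BKL}.

\paragraph{Conformal flows.} We call conformal the vector fields $(\Id-\omega\otimes\omega)a+\mathsf A\omega$, with $a\in\mathbb R^n$ and $\mathsf A$ skew-symmetric. They generate the Möbius group, that is, the projective action of Lorentz matrices on $\Sp$. Given a bounded family $Z_t$ of such fields, let $X_{s,t}$ be the stochastic flow \cite{Kunita} of
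\[
\mathrm d\omega=Z_t(\omega)\dd t+\sqrt{2\sigma}\,(\Id-\omega\otimes\omega)\circ\mathrm dB_t ,
\]
and let $\bar X_{s,t}$ be the flow without noise. The propagator of $\partial_th=\sigma\Delta h-\nabla\cdot(hZ_t)$ is $U_{s,t}h=\mathbb E\,(X_{s,t})_\#h$. For a function $h$, this means $U_{s,t}h=\mathbb E[\Jac(X_{s,t}^{-1})\;h\circ X_{s,t}^{-1}]$.

Both flows are the action of a Lorentz matrix solving a linear equation with bounded coefficients. The derivatives of the action are bounded by polynomials in this matrix. So Grönwall's lemma gives, for all $N$ and $0\leqslant s\leqslant t\leqslant T$,
\begin{equation}\label{flow}
\mathbb E\,\|X_{s,t}-\bar X_{s,t}\|_{C^N}^{2N}+\mathbb E\,\|X_{s,t}^{-1}-\bar X_{s,t}^{-1}\|_{C^N}^{2N}\leqslant C_{T,N}\,\sigma^N .
\end{equation}

Fix $\po\in\Sp$. From now on $x=\omega\cdot\po$, $\omega_\perp=\omega-x\po$ and $M=M_{\kappa\po}$. The flow $\phi_\tau$ of $\nabla x$ multiplies the stereographic coordinate $\omega_\perp/(1+x)$ by $e^{-\tau}$. The Jacobian of $\phi_\tau^{-1}$ is $\pi_\tau=(\cosh\tau-x\sinh\tau)^{1-n}$. For $\tau\geqslant1$ we thus have
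\begin{equation}\label{contract}
\|\phi_\tau-\po\|_{C^3(x\geqslant-\frac12)}+\|\phi_\tau^{-1}+\po\|_{C^3(x\leqslant\frac12)}\leqslant Ce^{-\tau},\qquad\|\pi_\tau\|_{C^3(x\leqslant\frac12)}\leqslant Ce^{-(n-1)\tau}.
\end{equation}
With $u=|\omega+\po|$ we have $|\phi_\tau(\omega)-\po|\leqslant C\min(1,e^{-\tau}/u)$. Therefore
\begin{equation}\label{moment}
\int|\phi_\tau(\omega)-\po|^j|\omega+\po|^i\dd\omega\leqslant C\int_0^2\min(1,e^{-\tau}/u)^ju^{n-2+i}\dd u\leqslant C\tau e^{-\min(j,\,n-1+i)\tau}.
\end{equation}

\paragraph{A rotating frame.} Choose rotations $O(t)$ with $O\po=\Omega$ and $O^{-1}\dot O=b\otimes\po-\po\otimes b$, where $b=O^{-1}\dot\Omega$. Let $g(t,\omega)=f(t,O(t)\omega)-M(\omega)$. By \eqref{ode},
\begin{equation}\label{rotating}
\partial_tg=\cA g-\nabla\cdot(gV[g]),\qquad\cA g=\sigma\Delta g-c\,\nabla\cdot(g\nabla x)-\nabla\cdot(MV[g]).
\end{equation}
Here $V[g]$ is a conformal field which is linear in $g$:
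\[
V[g]=\Big(\int xg\Big)\nabla x-xb+(b\cdot\omega)\po,\qquad b=-\int x\,\omega_\perp g .
\]
We have $\int g=0$ and $\int\omega_\perp g=0$. A direct computation shows that, for any $g$ with these two properties, both $\cA g$ and $\nabla\cdot(gV[g])$ have them too. With $\Sp_-=\{x\leqslant0\}$, we define
\[
\|g\|_{k,l}=\|g\|_{C^k(\Sp_-)}+|g|_l .
\]
The next two lemmas are proved in Appendices \ref{appstep} and \ref{apppower}.

\begin{lemma}\label{step} One long step.

Let $(k,l)$ be $(2,2)$ or $(1,3)$, let $i\in\{0,1\}$ and $2\leqslant j\leqslant l$. Let $\partial_tg=\cA g-\nabla\cdot(gW_t)$, where the $W_t$ are conformal fields bounded by $2$.
\begin{enumerate}
\item For $t\leqslant2T$ we have $|g(t)|_l\leqslant C_T|g(0)|_l$.
\item There is $C_0=C_0(n)$, and for each $T\geqslant2$ there is $\delta>0$, such that the following holds whenever $\sigma+\sup_{t\leqslant2T}\|W_t\|_\infty\leqslant\delta$. Suppose that $\|g(0)\|_{k,l}\leqslant1$, and that $g(0)$ vanishes at $-\po$ if $i=1$. Suppose that $\|\varphi\|_{C^l}\leqslant1$ and $\varphi=O(|\omega-\po|^j)$. Then for $T\leqslant\tau\leqslant2T$,
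\[
\|g(\tau)\|_{C^k(\Sp_-)}+\Big|\int\varphi\,g(\tau)\Big|\leqslant C_0\,\tau e^{-\min(j,\,n-1+i)\tau}.
\]
\end{enumerate}
\end{lemma}

If $g(\tau)$ annihilates $1$ and $\omega_\perp$, we can remove from any test function its Taylor polynomial of degree one at $\po$, in the chart $\omega_\perp$. The case $(i,j)=(0,2)$ then reads
\begin{equation}\label{onestep}
\|g(\tau)\|_{k,l}\leqslant C\tau e^{-\lambda_0\tau}\|g(0)\|_{k,l},\qquad\text{with }C=C(n).
\end{equation}

\begin{lemma}\label{power} Powers of an operator.

There is an absolute constant $C_1$ with the following property. Let $m\in\{1,2\}$, $B\geqslant1$, and let $\cS=\cS_1+\cS_2$ be an operator on a Banach space with spectral radius at most $1$. Suppose that $\cS_2$ has rank at most $m$, that $\|\cS_2\|\leqslant B$ and that $\|\cS_1\|\leqslant(C_1B^2)^{-1}$. Then $\|\cS^j\|\leqslant C_B(1+j)^{m-1}$ for all $j\geqslant0$, where $C_B$ depends only on $B$.
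\end{lemma}

Let $\cX$ be the Banach space of distributions with $\|g\|_{1,3}<\infty$, $\int g=0$ and $\int\omega_\perp g=0$.

\begin{prop}\label{linear} Linear decay.

There are $\sigma_1$ and $C$, depending only on $n$, such that $|e^{t\cA}g|_3\leqslant C(1+t)^{m-1}e^{-\lambda t}\|g\|_{1,3}$ for all $0<\sigma\leqslant\sigma_1$, $g\in\cX$ and $t\geqslant0$.
\end{prop}

\begin{proof}
We have $\cA g=\nabla\cdot(M\nabla v)-\kappa(b\cdot\omega)M$, with $v=\sigma g/M-x\int xg$ and $\langle v\omega_\perp\rangle=0$. By \eqref{hessian} and \eqref{deflambda}, along the linear flow,
\[
\frac{\mathrm d}{\mathrm dt}\cQ(v)=-2\sigma\langle|\nabla v|^2\rangle\leqslant-2\lambda\cQ(v).
\]
For fixed $\sigma>0$ this flow is smoothing, and $\cQ(v)$ is equivalent to $\|g\|_{L^2}^2$. So $\cT=e^{T\cA}$ has spectral radius at most $e^{-\lambda T}$ on $\cX$, for every $T>0$.

We define two bounded operators on $\cX$, by $\mathsf Pg=-g(-\po)\,x$ and
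\[
\int\varphi\,\mathsf Qg=\frac12\sum_{r,r'}\partial_r\partial_{r'}\varphi(\po)\int\omega_r\omega_{r'}\,g ,
\]
where the $\omega_r$ are the coordinates of $\omega_\perp$ and the derivatives are taken in this chart. We replace $\mathsf P$ by $0$ if $n\geqslant4$, and $\mathsf Q$ by $0$ if $n=2$. Let
\[
\cT_1=(1-\mathsf Q)\cT(1-\mathsf P),\qquad\cT_2=\cT-\cT_1=\cT\mathsf P+\mathsf Q\cT(1-\mathsf P).
\]
The factor $1-\mathsf P$ makes the initial value vanish at $-\po$. The factor $1-\mathsf Q$ removes the quadratic Taylor term of the test function. We apply Lemma \ref{step} with $W=0$, taking $(i,j)=(1,2)$ if $n=2$, $(1,3)$ if $n=3$, and $(0,3)$ if $n\geqslant4$. In each case $\min(j,n-1+i)=\lambda_0+1$. Recall that $\lambda<\lambda_0$ by Theorem \ref{gap}. With \eqref{onestep}, we obtain for $\sigma\leqslant\delta(T)$
\[
\|e^{\lambda T}\cT_1\|\leqslant CTe^{-T},\qquad\|e^{\lambda T}\cT_2\|\leqslant CT .
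\]

All these operators commute with the orthogonal transformations fixing $\po$. So $\cX$ splits into finitely many invariant subspaces, with projections bounded in terms of $n$. The first consists of the axisymmetric elements. Then comes one subspace for each element of an orthonormal basis of the harmonics of degree $2$ in $\omega_\perp$, and the last subspace contains all the other degrees. The rank of $\cT_2$ is at most $m$ on the first subspace, at most $1$ on the next ones, and $0$ on the last.

We fix $T$ large, depending only on $n$, and apply Lemma \ref{power} to $e^{\lambda T}\cT$ on each subspace. This gives $\|\cT^j\|\leqslant C(1+j)^{m-1}e^{-\lambda jT}$. The first part of Lemma \ref{step} covers the intermediate times.
\end{proof}

\begin{prop}\label{entry} Reaching a neighborhood of the equilibria.

For all $K$ and $\varepsilon>0$ there are $\sigma_2$ and $C$, depending only on $n$, $K$ and $\varepsilon$, with the following property. If $0<\sigma\leqslant\sigma_2$ and $\|f_0\|_{C^2}\leqslant K$, then $\|g(t_0)\|_{2,2}\leqslant\varepsilon$ at some time $t_0\leqslant C(1+\ln R_0^{-1})$.
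\end{prop}

\begin{proof}
The infinitesimal rotations commute with $\Delta$ and span the tangent spaces. We apply the maximum principle to $f$ and to its derivatives of order at most $2$ along them. This gives $\|f(t)\|_{C^2}\leqslant CK\exp(C\int_0^tR)$.

As long as $\int_0^tR\leqslant1$, the density is therefore bounded, and $\int(1-(\omega\cdot\Omega)^2)f\geqslant2a$ for some $a=a(n,K)>0$. If $(n-1)\sigma\leqslant a$, then \eqref{ode} gives $\dot R\geqslant aR$. Since $R\leqslant1$, the integral $\int_0^tR$ reaches $1$ at a time $t_1\leqslant a^{-1}\ln R_0^{-1}$. At this time $R\geqslant a$ and $\|f\|_{C^2}\leqslant CK$.

We take $t_1$ as the origin of time, and fix $S>0$. Below, $o(1)$ refers to $\sigma\to0$ with $S$ fixed, uniformly over the data. Consider the flows associated with $Z_t=(\Id-\omega\otimes\omega)J[f(t)]$. The Möbius map $\bar X_{0,S}$ is a rotation followed by the map $\phi_\tau$ relative to some pole $\po'$, with $\tau\geqslant0$. Its Jacobian is at least $e^{-(n-1)\tau}$, so Liouville's formula gives
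\[
\tau\geqslant\int_0^SJ[f(t)]\cdot\bar X_{0,t}(\omega)\dd t\qquad\text{for all }\omega\in\Sp .
\]
We integrate against $f(0)$, and use \eqref{flow} and $R(t)\geqslant ae^{-(n-1)\sigma t}$. We obtain $\tau\geqslant\int_0^SR^2+o(1)\geqslant a^2S+o(1)$. By \eqref{flow}, \eqref{contract} and \eqref{moment},
\[
\|f(S)\|_{C^2(\omega\cdot\po'\leqslant\frac12)}+\int|\omega-\po'|\,f(S)\leqslant CK\tau e^{-\tau}+o(1).
\]
Choose $S$ large and then $\sigma$ small, so that the right-hand side is small. Then $\Omega(S)$ is close to $\po'$. Since $\|M\|_{C^2(\Sp_-)}+|M-\delta_\po|_2\to0$ as $\sigma\to0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
First let $\sigma>0$ be small. Fix $T$ so that the factor in \eqref{onestep} is at most $e^{-3\lambda_0\tau/4}$ for $\tau\geqslant T$. We apply Lemma \ref{step} to \eqref{rotating}, with $W=V[g]$ and $(k,l)=(2,2)$. By its first part, $W$ is small on $[t_0,t_0+2T]$ if $\|g(t_0)\|_{2,2}$ is small. So we can start from the time $t_0$ of Proposition \ref{entry} and iterate \eqref{onestep}, with steps of length between $T$ and $2T$. This gives
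\[
\|g(t_0+t)\|_{2,2}\leqslant e^{-3\lambda_0t/4}\qquad\text{for }t\geqslant T .
\]
The quadratic term in \eqref{rotating} belongs to $\cX$, and its norm is at most $C\|g\|_{2,2}^2\leqslant Ce^{-3\lambda_0t/2}$. Duhamel's formula from the time $t_0+T$ and Proposition \ref{linear} give
\[
|g(t_0+t)|_3\leqslant C(1+t)^{m-1}e^{-\lambda t}.
\]
Since $|\dot\Omega|\leqslant C|g|_3$ and $\lambda\geqslant\frac12$, the same bound holds for $|\Omega(t_0+t)-\Omega_\infty|$. It then holds for $|M_{\kappa\Omega(t_0+t)}-M_{\kappa\Omega_\infty}|_3$, as we see by rotating the test function. Finally $e^{\lambda t_0}\leqslant CR_0^{-C}$, and before the time $t_0+T$ the distance is at most $2$.

This proves the result for $0<\sigma\leqslant\sigma_0(n,K)$. For $\sigma\geqslant\sigma_0$ it follows from Proposition \ref{global}. For $\sigma=0$ we pass to the limit along a sequence for which $\Omega_\infty$ converges. Indeed $\lambda(\sigma)\to\lambda_0$, and by Grönwall's lemma the solutions with and without noise are at distance at most $C_t\sigma$ for $|\cdot|_2$.
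\end{proof}

\begin{remark}\label{necessary}
For $\sigma=0$, the function $\pi_{\tau(t)}$ with $\dot\tau=R\leqslant1$ and $\tau(0)=1$ is a solution. The estimate \eqref{moment} is two-sided up to the factor $\tau$, which is present when $j=n-1+i$. For $(i,j)=(0,2)$ we get $1-R\asymp\tau^{m-1}e^{-\lambda_0\tau}\gtrsim(1+t)^{m-1}e^{-\lambda_0t}$. So the factor $1+t$ is necessary when $n=3$. Some assumption on $f_0$ is necessary too, since two antipodal Dirac masses form a steady state when $\sigma=0$.
\end{remark}

\subsection{Summary}

We collect Theorem \ref{gap}, Propositions \ref{logistic} and \ref{uniformstate} to \ref{uniform}, and Remark \ref{necessary}.

\begin{thm}\label{main} Optimal and global convergence to equilibrium.

Let $n\geqslant2$, and let $f$ be the solution of \eqref{doi} starting from a probability measure $f_0$ with $R_0=|J[f_0]|>0$. Let $I\subset(0,\infty)$ be a compact interval and let $p\geqslant0$. There is $C=C(n,I,p)$ such that the following holds for all $\sigma\in I$ and all $t\geqslant1$.

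The direction of $J[f]$ converges to some $\Omega_\infty$, and $C^{-1}\rho(t)\leqslant|J[f(t)]|\leqslant C\rho(t)$, with $\rho$ given by \eqref{rho}.
\begin{itemize}
\item If $\sigma\geqslant\frac1n$, then $\|f(t)-1\|_{H^p}\leqslant C(\rho(t)+e^{-2n\sigma t})$.
\item If $\sigma=\frac1n$, then $\sqrt t\,(f(t)-1)\to n\sqrt{\frac{n+2}{2(n-1)}}\;\omega\cdot\Omega_\infty$ in $H^p$.
\item If $\sigma<\frac1n$, then
\[
\|f(t)-M_{\kappa\Omega_\infty}\|_{H^p}\leqslant C\big(\sqrt\mu+t^{-1/2}\big)\Big(1+\frac{\sqrt\mu}{R_0}\Big)^{\lambda/\mu}e^{-\lambda t}.
\]
Both the rate $\lambda$ and the exponent $\lambda/\mu$ are optimal. We have $2\mu<\lambda<\frac{2n}{n-1}\mu$, and $\lambda=\min(2,n-1)+O(\sigma)$ as $\sigma\to0$.
\end{itemize}
If moreover $\|f_0\|_{C^2}\leqslant K$, there is $C=C(n,K)$ such that, for all $\sigma\in[0,\frac1n)$ and all $t\geqslant0$,
\[
\sup_{\|\varphi\|_{C^3}\leqslant1}\int_\Sp\varphi\,\big(f(t)-M_{\kappa\Omega_\infty}\big)\leqslant C R_0^{-C}
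\begin{cases}e^{-\lambda t}&\text{if }n\neq3,\\(1+t)\,e^{-\lambda t}&\text{if }n=3.\end{cases}
\]
For $\sigma=0$ we read $\lambda=\min(2,n-1)$ and $M_{\kappa\Omega_\infty}=\delta_{\Omega_\infty}$. The factor $1+t$ cannot be removed.
\end{thm}

\section{Conclusion}

One spectral quantity governs the convergence from the phase transition down to the noiseless model. Its limit at zero noise is the smaller of two rates. The rate $2$ is that of the contraction of the variance near the attracting pole. The rate $n-1$ is that at which mass leaves the opposite pole.

Two points are not settled here, both in the estimate which is uniform in $\sigma$. We do not know the best power of $R_0$. We have also not treated data which are only in $L^p$, for which \cite{CLP} suggests that the uniform rate depends on $p$.

\appendix
\section{Appendix}

\subsection{Ground state energies}\label{appground}

We prove Lemma \ref{ground}. The function $E_d$ is an infimum of affine functions. Conjugation by $e^{\kappa x/2}$ turns $L_d+b\kappa x$ into
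\[
-\Delta+\frac{\kappa^2}4(1-x^2)+\Big(b-\frac{d-1}2\Big)\kappa x
\]
on the unit sphere of $\mathbb R^d$. Changing $x$ into $-x$ gives the first part.

For the second part we use Barta's method of positive supersolutions \cite{Barta}, after a Laplace transform. Let $q>0$ be the ground state, and let $\chi(r)=\int_{-1}^1q\,e^{\kappa rx}w_d\dd x>0$. Integrating the eigenvalue equation against $e^{\kappa rx}w_d$, we find
\[
\mathcal J\chi:=r(1-r)(\kappa^2\chi-\chi'')+\big(br-a(1-r)\big)\chi'=E_d(b)\,\chi .
\]
The operator $\mathcal J$ is symmetric on smooth functions on $[0,1]$ for the weight $r^{a-1}(1-r)^{b-1}$. Let $\chi_0>0$ satisfy $\chi_0'/\chi_0=\xi$, where $\xi=E\,(\frac rb-\frac{1-r}a)$. Then
\[
\frac{\mathcal J\chi_0}{\chi_0}=E+r(1-r)\Big(\kappa^2-\xi^2-\frac{(a+b)(a+b+1)}{ab}E\Big)\geqslant E,
\]
because $|\xi|\leqslant E/\min(a,b)$. Pairing with $\chi$ gives $E_d(b)\geqslant E$.

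For the third part, the function $q_0=(1+x)^{-2}$ satisfies
\[
\frac{(L_{n+4}+2\kappa x)q_0}{q_0}=2\kappa-2n+\frac{2(n-3)}{1+x}\geqslant2\kappa-2n .
\]
Writing test functions as multiples of $q_0$, we get the same lower bound for the quadratic form on functions which vanish near $x=-1$. These are dense in the form domain, since a point of the unit sphere of $\mathbb R^{n+4}$ has zero capacity. \qed

\subsection{The inequality $\lambda>2\mu$}\label{applower}

\paragraph{The case $n\geqslant3$.} Here all functions $c_d$ are evaluated at $\kappa$, which we let vary in $(0,\infty)$. Set
\[
\Theta=\frac{c_n}{c_n-c_{n+2}},\qquad u=\Theta-1-\frac n2,\qquad y=\kappa c_{n+2}.
\]
By \eqref{bessel},
\[
y(n+y)=\kappa^2\,\frac{\Theta-1}\Theta,\qquad\kappa y'=\frac{\kappa^2}\Theta,\qquad\kappa u'=2\Theta(y-u),
\]
and $u\sim\kappa^2/(n+4)$ as $\kappa\to0$. Let $P(z)=Az^2+Bz$, with $A=(1-\frac1n)^2$ and $B=n+3+\frac2n$. Let $\bar u>0$ solve $P(\bar u)=\kappa^2$.

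Lemma \ref{ground} says that $E_{n+2}(2)\geqslant\frac{2(n-1)}n\bar u$. Moreover $2\mu=\frac{2(n-1)}n\,c_nc_{n+2}=\beta\big(n-1+\frac{2(n-1)}nu\big)$. By \eqref{lower}, it is enough to show that $u<\bar u$.

This holds for small $\kappa$, since $B<n+4$. Suppose that there is a first $\kappa$ at which $u=\bar u$. There $u'\geqslant\bar u'$, which means $y-u\geqslant P/(\Theta P')$, with $P$ and $P'$ evaluated at $u$. Since $2u+n=2(\Theta-1)$, we get
\[
P\,\frac{\Theta-1}\Theta=y(n+y)\geqslant u(n+u)+\frac{2(\Theta-1)P}{\Theta P'} .
\]
Multiplying by $\Theta/(u(\Theta-1))$ and rearranging, we obtain
\[
1+\frac2n=B-n-2\geqslant(1-A)u+\frac n{2u+n}+\frac B{2Au+B}.
\]
Let $z=1+2u/n$. As $B/A\geqslant n$, the right-hand side is at least
\[
\Big(1-\frac1{2n}\Big)(z-1)+\frac2z\geqslant\frac56(z-1)+\frac2z\geqslant2\sqrt{\frac53}-\frac56>\frac53\geqslant1+\frac2n .
\]
This is a contradiction.

\paragraph{The case $n=2$.} Write $x=\cos\theta$ and $M=1+2\sum_{k\geqslant1}a_k\cos k\theta$. With $a_0=1$, we have $a_{k-1}-a_{k+1}=2ka_k/\kappa$. In particular $a_1=c$ and $a_2=1-2\sigma=2\mu$. For a smooth function $p=\sum p_k\cos k\theta$ and $j\in\{0,1\}$, define
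\[
\ell_j(p)=\sum_{k\geqslant1}ka_{k+j}p_k=\frac2\pi\int_0^\pi p'(x)\,U_j\sin\theta\dd\theta,\qquad U_j=\sum_{k\geqslant1}a_{k+j}\sin k\theta .
\]
For $p=\cos k\theta$, we have $L_2p=k^2\cos k\theta-\frac{\kappa k}2(\cos(k-1)\theta-\cos(k+1)\theta)$ and $\langle(1-x^2)p'\rangle=k^2a_k/\kappa$. Hence
\[
\ell_0\big(\sigma L_2p-\langle(1-x^2)p'\rangle x\big)=\sigma k^3a_k-\frac{ck}2\big((k-1)a_{k-1}-(k+1)a_{k+1}\big)-\sigma k^2a_k=c\,k\,a_{k+1}.
\]
By linearity, the left-hand side equals $c\,\ell_1(p)$ for every $p$. So \eqref{eigen} gives $\lambda\,\ell_0(\psi)=c\,\ell_1(\psi)$.

Let $y=\cos\vartheta$ and $\Gamma(x,y)=\frac{M(x)-M(y)}{x-y}>0$. The classical formula $\frac1\pi\int_0^\pi\frac{\cos k\theta-\cos k\vartheta}{\cos\theta-\cos\vartheta}\dd\vartheta=\frac{\sin k\theta}{\sin\theta}$ and the identity $y\Gamma=x\Gamma-M(x)+M(y)$ give
\[
U_j=\frac{\sin\theta}{2\pi}\int_0^\pi y^j\,\Gamma(x,y)\dd\vartheta,\qquad j=0,1.
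\]
Up to a constant, $\ln\Gamma=\frac\kappa2(x+y)+\ln\frac{\sinh(\kappa(x-y)/2)}{x-y}$. Since $\ln\frac{\sinh z}z$ has a positive second derivative, $\partial_x\partial_y\ln\Gamma<0$. Thus $U_0>0$ on $(0,\pi)$. The ratio $U_1/U_0$ is the mean of $y$ for the weight $\Gamma(x,\cdot)$, and it is strictly decreasing in $x$.

The function $\psi'$ is also strictly decreasing. Chebyshev's integral inequality for the measure $U_0\sin\theta\dd\theta$ gives
\[
\lambda=c\,\frac{\ell_1(\psi)}{\ell_0(\psi)}>c\,\frac{\ell_1(x)}{\ell_0(x)}=a_2=2\mu .\qed
\]

\subsection{One long step}\label{appstep}

We prove Lemma \ref{step}. Let $X$, $\bar X$ and $U$ be associated with $Z_t=c\nabla x+W_t$. Then
\[
g(\tau)=U_{0,\tau}g(0)-\int_0^\tau U_{s,\tau}\nabla\cdot(MV[g(s)])\dd s .
\]
By \eqref{flow}, $U_{s,t}$ is bounded by $C_T$ for $|\cdot|_l$. Also $|\nabla\cdot(MV[g])|_l\leqslant C|g|_l$. Grönwall's lemma gives the first part.

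For the second part, $o(1)$ refers to $\delta\to0$ with $T$ fixed, and constants written $C$ depend only on $n$. Since $c\to1$, the maps $\bar X_{s,t}^{\pm1}$ converge to $\phi_{t-s}^{\pm1}$ in every $C^N$, uniformly for $s\leqslant t\leqslant2T$. Let $\chi(x)$ be a cutoff supported in $\{x<0\}$ and equal to $1$ on $\{x\leqslant-\frac12\}$. We treat separately $g^-=\chi g(0)$, $g^+=(1-\chi)g(0)$ and the source. We write $X=X_{0,\tau}$.

\emph{The term $g^-$.} It is bounded in $C^k(\Sp)$, and $|g^-|\leqslant C|\omega+\po|^i$. We use the formula $U_{0,\tau}g^-=\mathbb E[\Jac(X^{-1})\,g^-\circ X^{-1}]$ with \eqref{flow} and \eqref{contract}, and then \eqref{moment}:
\begin{gather*}
\|U_{0,\tau}g^-\|_{C^k(\Sp_-)}\leqslant Ce^{-(n-1+i)\tau}+o(1),\\
\Big|\int\varphi\,U_{0,\tau}g^-\Big|\leqslant C\,\mathbb E\int|X(\omega)-\po|^j|\omega+\po|^i\dd\omega\leqslant C\tau e^{-\min(j,\,n-1+i)\tau}+o(1).
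\end{gather*}

\emph{The term $g^+$.} It is supported in $\{x\geqslant-\frac12\}$. Let $D=\|X-\po\|_{C^l(x\geqslant-1/2)}$. The chain rule gives $\|\varphi\circ X\|_{C^l(x\geqslant-1/2)}\leqslant C(D^j+D^l)$. By \eqref{flow} and \eqref{contract},
\[
\Big|\int\varphi\,U_{0,\tau}g^+\Big|\leqslant Ce^{-j\tau}+o(1).
\]
Let $\zeta$ be a cutoff equal to $1$ on $\Sp_-$ and supported in $\{x\leqslant\frac14\}$. For $\tau\geqslant2$ and small $\delta$, the map $\bar X_{0,\tau}$ sends the support of $g^+$ into $\{x\geqslant\frac12\}$. So $\zeta X_\#g^+=0$ unless $\|X-\bar X_{0,\tau}\|_\infty>\frac18$. By \eqref{flow} and the Cauchy--Schwarz inequality, $|\zeta U_{0,\tau}g^+|_l=O(\sigma^N)$ for every $N$.

On the other hand, solutions of the linear equation satisfy $\frac{\mathrm d}{\mathrm dt}\|h\|_{H^r}^2+2\sigma\|h\|_{H^{r+1}}^2\leqslant C_r\|h\|_{H^r}^2$ for every real $r$. So each Sobolev norm of $U_{0,\tau}g^+$ is bounded by a power of $1/\sigma$. By interpolation, $\|U_{0,\tau}g^+\|_{C^k(\Sp_-)}=o(1)$.

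\emph{The source.} The field $V=V[g(s)]$ is bounded by $C_T$. Since $|\nabla\varphi|\leqslant C|\omega-\po|$, $M\to\delta_\po$ and $\phi_t(\po)=\po$, we have
\[
\Big|\int\varphi\,U_{s,\tau}\nabla\cdot(MV)\Big|\leqslant C_T\int M\;\mathbb E\big[\,|X_{s,\tau}-\po|\,|\nabla X_{s,\tau}|\,\big]=o(1).
\]
For the norm on $\Sp_-$, we split $M$ with a cutoff equal to $1$ near $\po$ and supported in $\{x\geqslant\frac34\}$. The outer part tends to $0$ in every $C^N$. The inner part has Sobolev norms bounded by powers of $1/\sigma$, and $\bar X_{s,\tau}$ sends its support into $\{x\geqslant\frac12\}$. The argument used for $g^+$ shows that its contribution is $o(1)$, uniformly in $s$.

We add these estimates, and choose $\delta$ so that the terms $o(1)$ are less than $e^{-6T}$. \qed

\subsection{Powers of an operator}\label{apppower}

We prove Lemma \ref{power}, after complexifying the space. By the Cayley--Hamilton theorem, $\cS_2$ is annihilated by $z(z-\alpha_1)(z-\alpha_2)$ for some $|\alpha_1|,|\alpha_2|\leqslant B$. One of the three circles of radius $\frac14$, $\frac38$ or $\frac12$ centered at $0$ stays at distance at least $\frac1{16}$ from $\alpha_1$ and $\alpha_2$. On this circle $\|(z-\cS_2)^{-1}\|\leqslant CB^2$.

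If $C_1\geqslant2C$, the resolvent of $\cS_2+s\cS_1$ is bounded by $2CB^2$ on the circle for all $s\in[0,1]$. The spectral projection on the exterior of the circle depends continuously on $s$, so it has constant rank, at most $m$. Let $\Pi$ be this projection for $s=1$. Cauchy's formula gives $\|\Pi\|\leqslant CB^2$ and $\|\cS^j(1-\Pi)\|\leqslant CB^22^{-j}$.

If $\Pi$ has rank one, $\cS$ acts on its range as a scalar of modulus at most $1$. If it has rank two, the two eigenvalues $z_1$ and $z_2$ lie in the closed unit disc, and
\[
\cS^j\Pi=z_1^j\,\Pi+\Big(\sum_{i=0}^{j-1}z_1^iz_2^{j-1-i}\Big)(\cS-z_1)\Pi .
\]
The result follows in both cases. \qed

\begin{thebibliography}{99}

\bibitem{Barta} J.~Barta. Sur la vibration fondamentale d'une membrane. \emph{C. R. Acad. Sci. Paris}, 204:472--473, 1937.

\bibitem{BGP} L.~Bertini, G.~Giacomin, and K.~Pakdaman. Dynamical aspects of mean field plane rotators and the Kuramoto model. \emph{J. Stat. Phys.}, 138:270--290, 2010.

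\bibitem{BKL} M.~Blank, G.~Keller, and C.~Liverani. Ruelle--Perron--Frobenius spectrum for Anosov maps. \emph{Nonlinearity}, 15:1905--1973, 2002.

\bibitem{CLP} S.~Chen, Z.~Lin, and E.~Parmaksiz. Uniform-in-time propagation of chaos for the Kuramoto model on the sphere. arXiv:2611.15015, 2026.

\bibitem{CLPR} S.~Chen, Z.~Lin, Y.~Polyanskiy, and P.~Rigollet. Quantitative clustering in mean-field transformer models. arXiv:2504.14697, 2025.

\bibitem{DFL1} P.~Degond, A.~Frouvelle, and J.-G.~Liu. Macroscopic limits and phase transition in a system of self-propelled particles. \emph{J. Nonlinear Sci.}, 23:427--456, 2013.

\bibitem{DFL2} P.~Degond, A.~Frouvelle, and J.-G.~Liu. Phase transitions, hysteresis, and hyperbolicity for self-organized alignment dynamics. \emph{Arch. Ration. Mech. Anal.}, 216:63--115, 2015.

\bibitem{DT} F.~Delarue and A.~Tse. Uniform in time weak propagation of chaos on the torus. arXiv:2104.14973, 2021.

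\bibitem{FL} A.~Frouvelle and J.-G.~Liu. Dynamics in a kinetic model of oriented particles with phase transition. \emph{SIAM J. Math. Anal.}, 44:791--826, 2012. Statements are numbered as in the preprint of January 2011, arXiv:1101.2380.

\bibitem{FL2} A.~Frouvelle and J.-G.~Liu. Long-time dynamics for a simple aggregation equation on the sphere. arXiv:1810.06904, 2018.

\bibitem{GPP} G.~Giacomin, K.~Pakdaman, and X.~Pellegrin. Global attractor and asymptotic dynamics in the Kuramoto model for coupled noisy phase oscillators. \emph{Nonlinearity}, 25:1247--1273, 2012.

\bibitem{Kunita} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{LMS} M.~Lipton, R.~Mirollo, and S.~H.~Strogatz. The Kuramoto model on a sphere: explaining its low-dimensional dynamics with group theory and hyperbolic geometry. \emph{Chaos}, 31:093113, 2021.

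\bibitem{MoRe} P.~Monmarché and J.~Reygner. Local convergence rates for Wasserstein gradient flows and McKean--Vlasov equations with multiple stationary solutions. Preprint, 2024.

\bibitem{MP} J.~Morales and D.~Poyato. On the trend to global equilibrium for Kuramoto oscillators. arXiv:1908.07657, 2019.

\bibitem{MR} K.~Mun and M.~Rosenzweig. Phase transitions and linear stability for the mean-field Kuramoto--Daido model. arXiv:2602.14954, 2026.

\bibitem{Surin} A.~Surin. Rates of convergence in long time asymptotics of an alignment model with symmetry breaking. arXiv:2509.06765, 2025.

\bibitem{ZQM} Z.~Zhang, B.~Qian, and Y.~Ma. Uniform logarithmic Sobolev inequality for Boltzmann measures with exterior magnetic field over spheres. \emph{Acta Appl. Math.}, 116:305--315, 2011.

\end{thebibliography}
\end{document}
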